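\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\Mod{\mathrm{Mod}}
\def\diam{\mathrm{diam}}
\def\Lk{\mathrm{Lk}}
\def\C{\mathcal C}
\def\XX{\mathfrak X}
\def\YY{\mathfrak Y}
\def\sC{{}^*\mathcal C}
\def\sMod{{}^*\mathrm{Mod}}

\title{Exhausting curve complexes by strongly rigid sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be an orientable surface of finite type and complexity $\xi\ge 2$. We list the curves on $S$ so that, for all $k\ge 50\xi$, every edge-preserving map from the first $k$ curves to the curve complex of a surface of complexity at most $\xi$ extends to an isomorphism. We also determine, up to a constant factor, the least size of a rigid set containing boundedly many given curves, and prove a finiteness theorem for targets of arbitrary complexity.
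\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_{g,n}$ be a connected orientable surface of genus $g$ with $n$ punctures, and let $\xi(S)=3g-3+n$ be its complexity. The curve complex $\C(S)$ has a vertex for each isotopy class of essential simple closed curves on $S$, and a simplex for each set of classes that can be realized disjointly. By work of Ivanov \cite{Ivanov}, Korkmaz \cite{Korkmaz} and Luo \cite{Luo}, every automorphism of $\C(S)$ comes from the extended mapping class group $\Mod^\pm(S)$, provided $S\neq S_{1,2}$.

Aramayona and Leininger showed that finite sets of curves already detect this phenomenon. They call $X\subset\C(S)$ {\em rigid} if every locally injective simplicial map $X\to\C(S)$ is induced by an element of $\Mod^\pm(S)$. They constructed a finite rigid set in \cite{AL1}, and an exhaustion of $\C(S)$ by finite rigid sets in \cite{AL2}. Hern\'andez Hern\'andez \cite{H1,H3} then proved that an exhaustion is obtained from their set by repeatedly adding the curves it uniquely determines. These results on finite sets concern locally injective maps into $\C(S)$ itself, and the size of the set of \cite{AL1} is quadratic in $\xi(S)$.

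In this paper we drop both restrictions on the map, and reduce the size to the optimal order. A map between sets of curves is {\em edge-preserving} if it sends distinct disjoint curves to distinct disjoint curves. Say that $X\subset \C(S)$ is {\em strongly rigid} if, for every surface $S'$ with $2\le \xi(S')\le\xi(S)$, every edge-preserving map $X\to\C(S')$ extends to a unique isomorphism $\C(S)\to\C(S')$.

\begin{theorem}\label{main}
Let $\xi(S)\ge2$. There is an enumeration $\gamma_1,\gamma_2,\ldots$ of all the vertices of $\C(S)$ such that
\[ \XX_k=\{\gamma_1,\ldots,\gamma_k\} \]
is strongly rigid for every $k\ge 50\,\xi(S)$. Unless $S$ or $S'$ is one of $S_{1,2}$ and $S_{2,0}$, the isomorphism extending an edge-preserving map $\XX_k\to\C(S')$ is induced by a homeomorphism $S\to S'$.
\end{theorem}

\begin{remark}
The bound is sharp up to the factor $50$, which we have not tried to minimize. Indeed, as observed in \cite{AL1}, a set of at most $\xi(S)$ curves injects into a pants decomposition. If it is rigid, it is therefore a simplex, and its pointwise stabilizer is infinite. The hypothesis $\xi(S)\ge 2$ is also needed, since the Farey graph folds onto a triangle.
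\end{remark}

Letting $k\to\infty$ we obtain:

\begin{corollary}\label{C:global}
If $2\le\xi(S')\le\xi(S)$, then every edge-preserving map $\C(S)\to\C(S')$ is an isomorphism.
\end{corollary}

This statement about the whole complex extends a theorem of Shackleton \cite{Shackleton}, and is essentially due to Hern\'andez Hern\'andez \cite{H2,H3} and Irmak \cite{I1,I2}. Our proof is independent of theirs, and also covers maps from $\C(S_{0,7})$ to other curve complexes, which are excluded in \cite[Theorem E]{H3}.

Next we ask how large a rigid set must be in order to contain a given finite set $F$ of curves. Put
\[ D_K(F)=1+\sum_Y\,[\diam\,\pi_Y(F)]_K, \]
where $\pi_Y$ is the subsurface projection, $Y$ ranges over all domains in $S$ (including annuli and $S$ itself), and $[t]_K$ equals $t$ if $t\ge K$ and $0$ otherwise.

\begin{theorem}\label{T:size}
Let $\xi(S)\ge2$ and $S\ne S_{1,2}$. For all sufficiently large $K$ and all $k\geq 1$ there exists $C=C(S,K,k)$ such that, for every nonempty set $F$ of at most $k$ curves:
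\begin{enumerate}
\item every rigid set containing $F$ has at least $D_K(F)/C$ curves, and
\item some strongly rigid set containing $F$ has at most $C\,D_K(F)$ curves.
\end{enumerate}
\end{theorem}

For instance, fix a finite filling set $F_0$. By the Masur--Minsky distance formula, the least size of a rigid set containing $F_0\cup f(F_0)$ is comparable to $1+|f|$, where $|f|$ is the word length of $f\in\Mod(S)$. We do not know a formula whose constants are independent of the cardinality of $F$.

Finally, we consider targets with $\xi(S')>\xi(S)$. Here edge-preserving maps need not come from maps of surfaces; for example, $\C(S_{0,5})$ admits one onto a triangle. Nevertheless, finite sets still detect which maps extend, and this is true for an arbitrary source.

\begin{theorem}\label{T:compact}
Let $\xi(S')\ge 2$, let $G$ be a countable graph, and let $F$ be a finite set of vertices of $G$. There is a finite subgraph $X\subset G$ containing $F$ such that every edge-preserving map $X\to\C(S')$ agrees on $F$ with an edge-preserving map $G\to\C(S')$.
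\end{theorem}

Thus, for {\em any} $S$ and $S'$ of complexity at least two, the exhaustion of Theorem \ref{main} has a subsequence such that every edge-preserving map from one term to $\C(S')$ agrees on the preceding term with a map defined on all of $\C(S)$. We show in Proposition \ref{P:shift} that passing to the preceding term cannot be avoided in general.

Several of our tools come from earlier work. Enlarging a set by uniquely determined curves is a method of \cite{AL2,H1}. The reduction to subsurfaces of complexity two is in the spirit of Luo \cite{Luo}, and adjacency in pants decompositions is used as in \cite{BMa,Shackleton}. Moving only part of a set of curves by a mapping class appears in \cite[Proposition 3.2]{AL2} and in work of Aougab--Biringer--Gaster \cite{ABG}. The reduced words of Section \ref{S:targets} are modelled on those of Clay--Leininger--Mangahas \cite{CLM} and of Disarlo--Koberda--de la Nuez Gonz\'alez \cite{DKN}, who study the model theory of the curve graph.

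\medskip

\noindent{\bf Plan of the paper.} Section 2 fixes notation and lists the results we quote. In Section 3 we treat the five-holed sphere, and show that its curves can be used to propagate rigidity through any curve complex. Theorems \ref{main}, \ref{T:size} and \ref{T:compact} are proved in Sections 4, 5 and 6, respectively.

\section{Definitions}

We identify a set of curves with the subcomplex it spans. Two curves are {\em adjacent} if they are distinct and disjoint, and $\Lk(\alpha)$ is the set of curves adjacent to $\alpha$. A {\em hole} of a subsurface is a puncture or a boundary component; when we consider curves on a subsurface, or homeomorphisms between subsurfaces, all holes are treated as punctures. We write $T_\alpha$ for the Dehn twist about $\alpha$.

Two curves $a,b$ of a pants decomposition $P$ {\em touch} if they lie in the boundary of a common pair of pants. We denote by $S(a)$ the component of $S-(P-a)$ containing $a$, and by $S(a,b)$ the union of the components of $S-(P-\{a,b\})$ containing $a$ or $b$. The curves in $S(a,b)$ are exactly those adjacent to all of $P-\{a,b\}$. If $a$ and $b$ touch, then $S(a,b)$ is a five-holed sphere or a two-holed torus. Otherwise its curves span a bipartite graph.

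\subsection{Low complexity}
We use the following standard facts; see \cite{FM,Luo}.

\begin{enumerate}
\item[(L1)] Two curves in a four-holed sphere are {\em Farey neighbors} if they intersect twice. Each curve divides the holes into two pairs, and the vertices of a Farey triangle give the three possible divisions. A homeomorphism fixing one hole and each vertex of a Farey triangle is isotopic to the identity.
\item[(L2)] The quotient by the hyperelliptic involution gives isomorphisms $\C(S_{2,0})\cong\C(S_{0,6})$ and $\C(S_{1,2})\cong\C(S_{0,5})$. Under the latter, the Dehn twist about a nonseparating curve corresponds to the half twist about its image.
\item[(L3)] The graph $\C(S_{0,5})$ has no cycles of length $3$ or $4$. We call its cycles of length $5$ {\em pentagons}. Every isomorphism between pentagons is induced by a mapping class, and nonadjacent vertices of a pentagon intersect twice \cite[Theorem 3.1]{AL1}.
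\end{enumerate}

\subsection{Subsurface projections}
The material here is needed only in Sections 5 and 6. A {\em domain} is a connected essential subsurface other than a pair of pants; we allow $S$ itself and annuli about curves. A curve {\em cuts} a domain $Y$ if it cannot be isotoped off $Y$. Two domains {\em overlap} if each is cut by a boundary curve of the other. We use the projections $\pi_Y$ and the complete clean markings of Masur--Minsky \cite{MM}, and set $d_Y(A,B)=\diam(\pi_Y(A)\cup\pi_Y(B))$. There is a constant $M=M(S)\geq 1$ with the following properties.

\begin{enumerate}
\item[(P1)] If $x$ is a simplex or a marking, then $\diam\,\pi_Y(x)\le M$. The projection of a marking is nonempty and contains the projections of its base curves \cite{MM}.
\item[(P2)] If $Y$ and $Z$ overlap, and $x$ is a marking or a curve cutting both, then $\min\{d_Y(x,\partial Z),d_Z(x,\partial Y)\}\le M$ \cite{Be}.
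\item[(P3)] Given a marking $\mu$ and a curve $\gamma$, there is a marking $\mu_\gamma$ having $\gamma$ as a base curve, with $d_Y(\mu,\mu_\gamma)\le M$ for every $Y$ not cut by $\gamma$; see \cite[\S2]{BMi}.
\item[(P4)] For all large $K$, the distance between $\mu$ and $\nu$ in the marking graph agrees with $\sum_Y[d_Y(\mu,\nu)]_K$ up to multiplicative and additive constants. The group $\Mod(S)$ acts on this graph properly and cocompactly \cite{MM}.
\end{enumerate}

\section{Enlarging rigid sets}

\begin{definition}[Expansion]
A curve is {\em uniquely determined} by a finite set $A$ if it is the only curve adjacent to every element of $A$. An {\em expansion} of $X$ is a set obtained from $X$ by adding finitely many curves one at a time, each uniquely determined by some of the curves already present. We write $\overline X$ for the union of all expansions of $X$.
\end{definition}

The union of two expansions of $X$ is again one. Hence $\overline X$ is {\em closed}: it contains every curve uniquely determined by one of its subsets. The next observation is as in \cite[Lemma 3.4]{AL2} and \cite{H2}.

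\begin{lemma}\label{L:expand}
Let $X'$ be an expansion of $X$, and $\phi:X'\to\C(S')$ an edge-preserving map. If an isomorphism $f:\C(S)\to\C(S')$ agrees with $\phi$ on $X$, then it does so on $X'$. In particular, expansions of strongly rigid sets are strongly rigid.
\end{lemma}

\begin{proof}
Suppose $\gamma\in X'$ is uniquely determined by $A$, and $\phi|_A=f|_A$. Then $\phi(\gamma)$ is adjacent to every element of $f(A)$, and so equals $f(\gamma)$. The lemma follows by induction.
\end{proof}

\subsection{The five-holed sphere}
Place the punctures of $S_{0,5}$ on the equator, indexed cyclically by $\mathbb Z/5$. Each curve surrounds a unique arc joining two distinct punctures, and two curves are adjacent exactly when their arcs are disjoint, endpoints included. Let $e_i$ be the equatorial arc from $i$ to $i+1$. Let $u_i$ and $l_i$ be the arcs from $i-1$ to $i+1$ in the upper and lower hemisphere, respectively.

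The $e_i$ form a pentagon $\Pi$, in which $e_i$ is adjacent to $e_{i\pm2}$. We call the ten curves $u_i,l_i$ the {\em chords} of $\Pi$, and set
\[ \YY(\Pi)=\Pi\cup\{u_i,l_i\mid i\in\mathbb Z/5\}. \]
This is the set $\XX_A$ of \cite[\S4]{AL2} for $n=5$. The curves $u_i$ and $l_i$ are the two common Farey neighbors of $e_{i-1}$ and $e_i$ in $\Lk(e_{i+2})$, so the chords depend only on $\Pi$. By (L2) and (L3), the set $\YY(\Pi)$ is thus defined for every pentagon on a surface of complexity two. Since $u_i$ is adjacent to $l_{i\pm1}$, the chords form a cycle
\[ u_0,\,l_1,\,u_2,\,l_3,\,u_4,\,l_0,\,u_1,\,l_2,\,u_3,\,l_4. \]
The half twist $H_{e_i}$ and its inverse take $\Pi$ to the pentagons
\begin{equation}\label{E:pent}
\{e_i,e_{i+2},e_{i-2},u_i,l_{i+1}\}\quad\text{and}\quad\{e_i,e_{i+2},e_{i-2},l_i,u_{i+1}\}.
\end{equation}

If $\alpha$ and $\beta$ are adjacent, then $H_\alpha$ fixes $\Lk(\alpha)$ pointwise, and its powers act transitively on the Farey neighbors of $\alpha$ in $\Lk(\beta)$. As every edge lies in a pentagon, it follows that every path $x,\beta,\alpha,y$ with $i(x,\alpha)=i(y,\beta)=2$ lies in a pentagon. This pentagon is unique by (L3).

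\begin{lemma}\label{L:five}
Let $\Pi$ be a pentagon in $\C(S_{0,5})$, and $\gamma$ one of its chords.
\begin{enumerate}
\item $\YY(\Pi)$ is an expansion of $\Pi\cup\{\gamma\}$.
\item For $\alpha\in\Pi$, the set $\YY(\Pi)\cup\YY(H_\alpha^{\pm1}\Pi)$ is an expansion of $\YY(\Pi)$ by at most nine curves.
\item $\overline{\Pi\cup\{\gamma\}}=\C(S_{0,5})$.
\item $\YY(\Pi)$ is strongly rigid, and every edge-preserving map $\YY(\Pi)\to\C(S_{0,5})$ is induced by a homeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
By (L3), a curve is uniquely determined by any two curves adjacent to it. Each chord is adjacent to a vertex of $\Pi$ and to the preceding chord in the cycle, which gives (1).

By \eqref{E:pent}, $\YY(\Pi)$ contains $H_\alpha^{\pm1}\Pi$. It also contains a chord of this pentagon, since $H_\alpha$ fixes the chords of $\Pi$ adjacent to $\alpha$. So (2) follows from (1).

The half twists about the vertices of $\Pi$ generate $\Mod(S_{0,5})$ \cite{FM}. By (2), they and their inverses map $\overline{\YY(\Pi)}$ into itself. Since $\Mod(S_{0,5})$ acts transitively on curves, we get (3).

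For (4), by (L2) it suffices to consider an edge-preserving map $\phi:\YY(\Pi)\to\C(S_{0,5})$. The target has no triangles, so $\phi$ is injective on every pentagon. By (L3) we may assume that it fixes $\Pi$ pointwise. According to \eqref{E:pent}, the chord $u_0$ lies on a pentagon of $\YY(\Pi)$ through $e_0$, and on another through $e_{-1}$. Hence $\phi(u_0)$ is a curve in $\Lk(e_2)$ meeting both $e_0$ and $e_{-1}$ twice, that is, $\phi(u_0)\in\{u_0,l_0\}$. After reflecting in the equator if necessary, $\phi(u_0)=u_0$. Then $\phi$ is the inclusion, by (1) and Lemma \ref{L:expand}. The extension is unique by (3).
\end{proof}

\subsection{Higher complexity}

\begin{lemma}\label{L:seed}
Let $\xi(S)\geq 2$, let $P$ be a pants decomposition of $S$, and let $Z\supset P$ be a closed set. Suppose that, whenever $a,b\in P$ touch, $Z$ contains a pentagon of $\C(S(a,b))$ and one of its chords. Then $Z=\C(S)$.
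\end{lemma}

\begin{proof}
A curve uniquely determined by $A$ in $S(a,b)$ is uniquely determined by $A\cup(P-\{a,b\})$ in $S$. So Lemma \ref{L:five}(3) shows that $Z$ contains every curve in $S(a,b)$. In particular $P$ is {\em good}, meaning that $Z$ contains every curve in $S(a)$ for every $a\in P$.

Now let $P$ be any good pants decomposition, and suppose $a,b\in P$ touch. Take a pentagon $x,a,b,y,z$ in $\C(S(a,b))$. The curve $x$ and the chords adjacent to $a$ lie in $S(b)$, and $y$ lies in $S(a)$, so they all belong to $Z$. So does $z$, which is uniquely determined in $S(a,b)$ by $x$ and $y$. As before, $Z$ contains every curve in $S(a,b)$.

Let $Q$ be obtained from $P$ by replacing $a$ with another curve in $S(a)$. Each complexity one subsurface associated to $Q$ either is associated to $P$, or lies in $S(a,b)$ for some $b$ touching $a$. Hence $Q$ is good. Any two pants decompositions are related by a sequence of such replacements \cite{HT}, so all of them are good.
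\end{proof}

\section{Rigid sets of linear size}

In this section we prove Theorem \ref{main}. Until the end of the proof of Proposition \ref{P:linear} we assume that $\xi(S)\ge3$ and $S\ne S_{2,0}$.

\subsection{The construction}
Fix a pants decomposition $P$ whose dual graph is a tree with $g$ loops attached at distinct leaves. Accordingly, we call the nonseparating curves of $P$ {\em loops}, and the others {\em bridges}. There are $2g+n-3\ge2$ bridges. A loop touches exactly one curve, which is a bridge. A bridge $d$ touches at least one other bridge, and at most one loop. The surface $S(d)$ is a four-holed sphere. Each bridge touching $d$ accounts for one of its holes, a loop touching $d$ accounts for two, and the remaining holes are punctures of $S$.

For each bridge $d$ we choose curves
\[ \Delta_d=\{d,d_0,d_1,d_*\} \]
in $S(d)$ such that $\{d,d_0,d_1\}$ and $\{d_*,d_0,d_1\}$ are distinct Farey triangles. Thus $i(d,d_*)=4$. If $d$ touches no loop, the choice is arbitrary.

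Suppose that $d$ touches a loop $c$, so that $S(c,d)$ is a two-holed torus. Take adjacent curves $x\subset S(c)$ and $y\subset S(c,d)$, each meeting $c$ once. A regular neighborhood of $x\cup c$ is bounded by $d$; let $d_*$ be the boundary of a regular neighborhood of $c\cup y$. Then $d,c,d_*,y,x$ is a pentagon $\Pi_{cd}$. In the model of Section 3, with the puncture $3$ as the image of the two holes, it corresponds to $e_2,e_0,e_3,e_1,e_4$. Lifting, we see that $i(d,d_*)=4$, and that each of the two chords adjacent to $c$ meets $d$ and $d_*$ twice. These chords are therefore the two common Farey neighbors of $d$ and $d_*$ in $S(d)$, and we take them as $d_0$ and $d_1$. Set
\[ \XX_{cd}=\YY(\Pi_{cd}). \]

Now let $d$ and $e$ be touching bridges, so that $S(d,e)$ is a five-holed sphere. Let $\Pi_{de}$ be the pentagon containing the path $d_0,e,d,e_0$; the curves $d_1$ and $e_1$ are among its chords. One of the two half twists about $d_0$ in $S(d,e)$ takes $d$ to $d_1$. It takes $\Pi_{de}$ to a pentagon $\Pi^d$ containing the path $d_0,e,d_1$, and $d_*$ is a chord of $\Pi^d$. Define $\Pi^e$ symmetrically, and set
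\[ \XX_{de}=\YY(\Pi_{de})\cup\YY(\Pi^d)\cup\YY(\Pi^e). \]

For every touching pair $\{a,b\}$, the set $\XX_{ab}$ contains $a$ and $b$, and contains $\Delta_a$ if $a$ is a bridge. Each of its vertices is adjacent to at least two others. By Lemmas \ref{L:expand} and \ref{L:five}, it is strongly rigid in $\C(S(a,b))$ and has at most $33$ curves. Let $\XX$ be the union of all the $\XX_{ab}$.

If the tree has $n_j$ vertices of valence $j$, then there are $2n_3+n_2+1$ bridges and $3n_3+n_2$ touching pairs of bridges. Each loop contributes one further pair. So there are at most $\frac32\xi(S)$ touching pairs, and $|\XX|\le50\,\xi(S)$. Moreover, $\overline\XX=\C(S)$ by Lemma \ref{L:seed}.

\subsection{Rigidity}

\begin{proposition}\label{P:linear}
Let $S'\ne S_{2,0}$ satisfy $2\le \xi(S')\le\xi(S)$. Every edge-preserving map $\phi:\XX\to\C(S')$ is induced by a homeomorphism $S\to S'$.
\end{proposition}

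\begin{proof}
We write $x'=\phi(x)$. Since $\phi$ is injective on simplices, $\xi(S')=\xi(S)$, and $\phi$ sends pants decompositions to pants decompositions.

\smallskip

\noindent{\bf Step 1.} {\em Curves $a,b\in P$ touch if and only if $a',b'\in P'$ touch. In that case, $\phi|_{\XX_{ab}}$ extends to an isomorphism $f_{ab}:\C(S(a,b))\to\C(S'(a',b'))$.}

Suppose that $a$ and $b$ touch. Then $\phi$ sends $\XX_{ab}$ to curves in $S'(a',b')$. A pentagon admits no edge-preserving map to a bipartite graph, so $a'$ and $b'$ touch. Strong rigidity of $\XX_{ab}$ provides $f_{ab}$. In particular, $\phi$ is injective on $\XX_{ab}$.

For the converse we prove a slightly more general statement.
\begin{enumerate}
\item[($*$)] Let $Q\subset\XX$ be a pants decomposition in which $a$ and $b$ do not touch. Suppose there are $x,y\in\XX$, adjacent to all of $Q-a$ and to all of $Q-b$ respectively, with $x'\ne a'$ and $y'\ne b'$. Then $a'$ and $b'$ do not touch in $Q'$.
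\end{enumerate}
Indeed, $x$ and $y$ are adjacent, so $a',b',x',y'$ is a cycle of length four whose vertices are adjacent to all of $Q'-\{a',b'\}$. If $a'$ and $b'$ touched, this would contradict (L2) and (L3).

To apply ($*$) with $Q=P$, choose $c\in P$ touching $a$, and let $x\ne a$ be adjacent to $c$ in $\XX_{ac}$. Choose $y$ in the same way.

\smallskip

Let $a$ and $b$ be distinct curves touching a bridge $d$. Then $d'$ touches two curves, so $S'(d')$ is a four-holed sphere. Say that a curve $s$ in $S(d)$ {\em separates $a$ from $b$} if all holes coming from $a$ lie on one side of $s$, and all holes coming from $b$ lie on the other. We use the same language in $S'(d')$.

\smallskip

\noindent{\bf Step 2.} {\em If $s\in\Delta_d$ separates $a$ from $b$, then $s'$ separates $a'$ from $b'$.}

Let $Q=(P-d)\cup\{s\}$. The only cycles in the dual graph of $P$ are loops, so $a$ and $b$ do not bound a common pair of pants outside $S(d)$. Hence they do not touch in $Q$. Choose $x\ne a$ adjacent to $s$ in $\XX_{ad}$, and $y\ne b$ adjacent to $s$ in $\XX_{bd}$. By ($*$), the curves $a'$ and $b'$ do not touch in $Q'$, which gives the claim.

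\smallskip

\noindent{\bf Step 3.} {\em If $a,b\in P$ touch, then $S'(a',b')$ is homeomorphic to $S(a,b)$.}

First let $d$ and $e$ be touching bridges, and suppose that $S'(d',e')$ is a two-holed torus. Since $\xi(S)\ge3$, one of them, say $d$, touches a third curve $a$. Then $S'(d')$ is a four-holed sphere, and $e'$ accounts for two of its holes. As $S'\ne S_{2,0}$, the curve $a'$ accounts for only one. So $S'(a',d')$ is a five-holed sphere.

There are distinct $s,t\in\Delta_d$ that both separate $a$ from $e$ and lie on a common pentagon of $\C(S(a,d))$. If $a$ is a loop, take $d$ and $d_*$, each of which bounds a one-holed torus containing $a$. If $a$ is a bridge, take the two vertices of the Farey triangle $\{d,d_0,d_1\}$ that separate $a$ from $e$. Applying $f_{ad}$ and (L3), we find $i(s',t')=2$. Thus $s'$ and $t'$ divide the holes of $S'(d')$ differently. But by Step 2, each of them has the two holes coming from $e'$ on one side, a contradiction.

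Hence $S'(d',e')$ is a five-holed sphere. By Lemma \ref{L:five}, $f_{de}$ is induced by a homeomorphism
\[ h_{de}:S(d,e)\to S'(d',e'). \]
Every bridge touches another one. So for every bridge $d$, the surface $S'(d')$ is a four-holed sphere and $i(d',d_*')=4$. If a loop $c$ touches $d$, then $d'$ and $d'_*$ lie on the pentagon $f_{cd}(\Pi_{cd})$. By (L3), $S'(c',d')$ is not a five-holed sphere, and so it is a two-holed torus.

\smallskip

\noindent{\bf Step 4.} {\em Let $d$ be a bridge. The restriction $h_d:S(d)\to S'(d')$ of $h_{de}$ does not depend, up to isotopy, on the bridge $e$ touching $d$. It sends the holes coming from $a\in P$ to those coming from $a'$, and punctures of $S$ to punctures of $S'$.}

Fix $e$. The restriction agrees with $\phi$ on $\Delta_d$, and sends the hole $e$ to the hole $e'$. Let $a\ne e$ touch $d$. By Step 3, $a'$ accounts for as many holes of $S'(d')$ as $a$ does of $S(d)$.

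If $a$ is a bridge, exactly one $s\in\{d,d_0,d_1\}$ has $a$ and $e$ on the same side. By Step 2 the images of the other two separate $a'$ from $e'$, so by (L1) the curve $s'$ has $a'$ and $e'$ on the same side. Hence the hole $a$ goes to the hole $a'$. If $a$ is a loop, then $d$ separates $a$ from $e$, and so $d'$ separates $a'$ from $e'$. Hence the two holes coming from $a$ go to those coming from $a'$. By Step 1, all other holes of $S'(d')$ are punctures of $S'$.

The restrictions for different choices of $e$ therefore agree on a hole and on a Farey triangle. They are isotopic by (L1).

\smallskip

\noindent{\bf Step 5.} {\em Conclusion.}

Let $V$ be a pair of pants of $P$, and $d$ a bridge in its boundary. Then $h_d$ restricts to a homeomorphism $h_V$ from $V$ to a pair of pants of $P'$. Up to isotopy this does not depend on $d$: if $e$ is another such bridge, then both $h_d$ and $h_e$ are restrictions of $h_{de}$.

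By Step 4, the maps $h_V$ send punctures to punctures, and send the two sides of each $a\in P$ to the two sides of $a'$. The two maps on either side of a bridge either both preserve or both reverse orientation. Since the tree is connected, the same is true of all the $h_V$. After isotopies they thus glue to a covering map $h:S\to S'$. As $h^{-1}(a')=a$ for $a\in P$, this is a homeomorphism.

For a bridge $d$, the maps $h|_{S(d)}$ and $h_d$ agree on both pairs of pants, so they differ by a power of $T_d$. We correct $h$ by these twists and replace $\phi$ with $h^{-1}\circ\phi$. Now $\phi$ fixes $P$ and every $\Delta_d$ pointwise.

If $d$ and $e$ are touching bridges, then $f_{de}$ fixes the path $d_0,e,d,e_0$. So it fixes $\Pi_{de}$ pointwise, as well as the chord $d_1$. By Lemma \ref{L:five}(3) it is the identity.

If $c$ is a loop touching $d$, then $f_{cd}$ fixes the path $d,c,d_*$ and the chord $d_0$. A pentagon containing this path is determined by its other vertex adjacent to $d$. In $\C(S_{0,5})$, the powers of $H_c$ act transitively on the possible such vertices, and $H_c$ corresponds to $T_c$ by (L2). After composing $\phi$ with a power of $T_c$, the map $f_{cd}$ therefore fixes $\Pi_{cd}$ pointwise and fixes $d_0$, so it is the identity. This twist fixes every curve in the other sets $\XX_{ab}$. Doing this for each loop, we turn $\phi$ into the inclusion of $\XX$.
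\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (L2) we may replace $S_{1,2}$ with $S_{0,5}$, and $S_{2,0}$ with $S_{0,6}$, both as source and as target. For $S=S_{0,5}$ take $\XX=\YY(\Pi)$, and otherwise let $\XX$ be as above. In all cases $|\XX|\le50\,\xi(S)$ and $\overline\XX=\C(S)$. By Lemma \ref{L:five} and Proposition \ref{P:linear}, every edge-preserving map $\XX\to\C(S')$ is induced by a homeomorphism. The extension to an isomorphism is unique by Lemma \ref{L:expand}, so $\XX$ is strongly rigid.

List the curves of $\XX$ first. Then go through all the curves on $S$, and for each one append, in order, the new curves of an expansion containing it. For $k\ge|\XX|$, the first $k$ curves form an expansion of $\XX$, and Lemma \ref{L:expand} applies.
\end{proof}

\section{The size of a rigid set}

In this section we prove Theorem \ref{T:size}. The lower bound rests on the following obstruction to rigidity.

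\begin{lemma}\label{L:connected}
Let $X$ be a finite rigid set and $Y$ a domain. Any two curves of $X$ that cut $Y$ are joined by a path of curves of $X$ that cut $Y$.
\end{lemma}

\begin{proof}
There is a curve $c$ that intersects exactly those curves of $X$ which cut $Y$. If $Y$ is an annulus, take its core. Otherwise take a curve in $Y$ far from $\pi_Y(X)$.

Suppose these curves can be partitioned into nonempty sets $A$ and $B$ with no edge between them. Let $\phi_m:X\to\C(S)$ be $T_c^m$ on $A$ and the identity elsewhere. Every curve of $X-A$ adjacent to $A$ is fixed by $T_c$, so $\phi_m$ is edge-preserving. It is injective for large $m$. However, $i(\phi_m(\alpha),\phi_m(\beta))\to\infty$ for $\alpha\in A$ and $\beta\in B$. So for large $m$ the map $\phi_m$ is not induced by a mapping class, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:size}(1)]
Let $K\ge12M$, let $X\supset F$ be a finite rigid set, and fix $\alpha,\beta\in F$. Say that $\gamma\in X$ is {\em central} for a domain $Y$ if $\alpha,\beta,\gamma$ all cut $Y$ and
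\[ d_Y(\alpha,\beta)\ge K,\qquad d_Y(\gamma,\alpha)>2M,\qquad d_Y(\gamma,\beta)>2M. \]

Suppose $\alpha$ and $\beta$ cut $Y$, and $D=d_Y(\alpha,\beta)\ge K$. Along the path given by Lemma \ref{L:connected}, the function $d_Y(\alpha,\cdot)$ goes from at most $M$ to $D$ in steps of size at most $M$, by (P1). So it takes a value in $(jM,(j+1)M]$ for each integer $j$ with $2\le j\le D/M-4$. The corresponding curves are central. Thus at least $D/M-6\ge D/(2M)$ curves are central for $Y$.

Next, no curve $\gamma$ is central for two overlapping domains $Y$ and $Z$. Otherwise, by (P2) and symmetry, we may assume $d_Y(\gamma,\partial Z)\le M$. Then $d_Y(\alpha,\partial Z)$ and $d_Y(\beta,\partial Z)$ exceed $M$. Applying (P2) twice more gives $d_Z(\alpha,\beta)\le2M<K$, a contradiction.

The boundaries of pairwise non-overlapping domains lie in a single pants decomposition. So each curve is central for at most $N$ domains, where $N$ depends only on $S$. Counting pairs $(\gamma,Y)$ with $\gamma$ central for $Y$, we get
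\[ \sum_Y[d_Y(\alpha,\beta)]_K\le2MN\,|X|. \]
Summing over $\alpha,\beta\in F$ yields $D_K(F)\le(1+2MNk^2)|X|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:size}(2)]
Let $\XX$ be as in the proof of Theorem \ref{main}. Fix a finite symmetric generating set $E$ of $\Mod(S)$, and a finite set $R$ of representatives for the orbits of markings. Since $\overline\XX=\C(S)$, there is an expansion $\XX^+$ of $\XX$ containing $\sigma(\XX)$ for all $\sigma\in E$, and containing the base curves of all markings in $R$.

Let $f=\sigma_1\cdots\sigma_\ell$ with $\sigma_j\in E$, and put $f_j=\sigma_1\cdots\sigma_j$. For $j\geq 1$, the set $f_j(\XX^+)$ is an expansion of $f_j(\XX)\subset f_{j-1}(\XX^+)$. Hence $\bigcup_{j=0}^\ell f_j(\XX^+)$ is an expansion of $\XX$. It contains $f(\XX^+)$ and has at most $(\ell+1)|\XX^+|$ curves.

Starting from any marking, apply (P3) to each curve of $F$ in turn, and call the result $\mu$. If some curve of $F$ cuts $Y$, and $\delta$ is the last one to do so, then $d_Y(\mu,\delta)\le kM$. For $\gamma\in F$, the marking $\mu_\gamma$ given by (P3) therefore satisfies
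\[ d_Y(\mu,\mu_\gamma)\le\diam\,\pi_Y(F)+(k+1)M \]
if $\gamma$ cuts $Y$, and $d_Y(\mu,\mu_\gamma)\le M$ otherwise. By (P4), with a threshold greater than $K+2(k+1)M$, the distance from $\mu$ to $\mu_\gamma$ is at most a constant times $D_K(F)$.

Translating $F$, we may assume $\mu\in R$. Then $\mu_\gamma\in f_\gamma(R)$ for some $f_\gamma$ whose word length is at most a constant times $D_K(F)$, and $\gamma\in f_\gamma(\XX^+)$. The union of the expansions associated to the $f_\gamma$ contains $F$, is strongly rigid, and has the required size.
\end{proof}

\section{Targets of arbitrary complexity}\label{S:targets}

In this section we prove Theorem \ref{T:compact}. Since the source is an abstract graph, we denote the target surface by $S$. The idea is to take a limit of maps that do not extend, obtaining a map into an ultrapower of $\C(S)$, and then to fold this map back into $\C(S)$.

For domains $Y$ and $Z$, write $Z\le Y$ if $Z$ can be isotoped into $Y$, and $Z\perp Y$ if they can be made disjoint. An annulus about a boundary curve of $Y$ satisfies both. If $\partial Y$ does not cut $Z$, then $Z\le Y$ or $Z\perp Y$. Let $\Mod(Y)\le\Mod(S)$ consist of the classes supported in $Y$. It fixes every curve that does not cut $Y$. It contains $\Mod(Z)$ if $Z\le Y$, and commutes with $\Mod(Z)$ if $Z\perp Y$. Here annuli are assigned complexity $0$.

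Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$. Let $\sC$ and $\sMod(Y)$ be the ultrapowers of the graph $\C(S)$ and of the group $\Mod(Y)$. Their elements are sequences, two of which are identified if they agree $\omega$-almost everywhere. Those represented by constant sequences are called {\em standard}. The distances $d_Y$ extend to the ultrapower, where they may be finite or infinite, and (P1) and (P2) continue to hold. All domains below are standard, and $\mu$ denotes an arbitrary standard marking.

\subsection{Reduced words}
A {\em word} for $g\in\sMod(S)$ is an expression
\[ g=h_1\cdots h_k\,f,\qquad h_i\in\sMod(Y_i),\quad f\text{ standard},\quad k\ge 0. \]
It is {\em reduced} if:
\begin{enumerate}
\item[(R1)] $d_{Y_i}(\mu,h_i\mu)$ is infinite for every $i$, and
\item[(R2)] there are no $i<j$ such that $Y_i\le Y_j$, and $Y_i\perp Y_l$ whenever $i<l<j$.
\end{enumerate}

\begin{lemma}\label{L:reduced}
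Every $g\in\sMod(S)$ has a reduced word.
\end{lemma}

\begin{proof}
Words exist, since we may take $Y_1=S$. Choose one with as few letters $h_i$ of complexity $\xi(S)$ as possible, then as few of complexity $\xi(S)-1$ as possible, and so on. If (R2) failed, we could commute $h_i$ forward and absorb it into $h_j$. So (R2) holds.

Suppose that (R1) fails for a letter $h\in\sMod(Y)$. Let $\Lambda$ be the group generated by the standard elements of $\sMod(Y)$, together with the groups $\sMod(Z)$ for $Z\le Y$ of smaller complexity. We claim that $h\in\Lambda$. This contradicts minimality, because a standard factor can be moved to the right end of a word by conjugating the letters it passes, which preserves their complexities.

If $Y$ is an annulus, then $h$ is a finite power of a twist, and is standard. Otherwise, $\Mod(Y)$ acts on the curve graph of $Y$ (the Farey graph if $\xi(Y)=1$) with finitely many orbits of oriented edges. The stabilizer of a vertex $w$ has a finite index subgroup which is a product of finitely many groups $\Mod(Z)$ of smaller complexity: here $Z$ runs over the components of $Y-w$ other than pants, and the annuli about $w$ and about the boundary curves of $Y$. So $\Lambda$ contains the stabilizer in $\sMod(Y)$ of every standard vertex $w$. Moreover, this stabilizer takes any neighbor of $w$ in the ultrapower to a standard vertex.

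Fix a standard vertex $v$. By induction on the distance, every vertex at finite distance from $v$ has the form $\lambda w$, with $\lambda\in\Lambda$ and $w$ standard. This applies to $hv$. In that case $w$ lies in the $\Mod(Y)$-orbit of $v$, so we may take $w=v$. Then $\lambda^{-1}h$ stabilizes $v$, and $h\in\Lambda$.
\end{proof}

\begin{lemma}\label{L:first}
Let $g=h_1\cdots h_kf$ be a reduced word.
\begin{enumerate}
\item If $k\ge1$, then $d_{Y_1}(h_1\mu,g\mu)$ is finite.
\item If $d_Z(\mu,g\mu)$ is infinite, there is an index $i$ with $Z\le Y_i$, and $Z\perp Y_l$ for all $l<i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being vacuous. Let $g'=h_2\cdots h_kf$, which is again a reduced word. If $d_{Y_1}(h_1\mu,g\mu)=d_{Y_1}(\mu,g'\mu)$ were infinite, statement (2) for $g'$ would contradict (R2). This proves (1). By (R1), it follows that $d_{Y_1}(\mu,g\mu)$ is infinite.

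For (2), we may assume $Z\not\le Y_1$. If $Z$ overlapped $Y_1$, then $d_{Y_1}(\partial Z,g\mu)$ would be infinite, and (P2) would make $d_Z(\mu,g\mu)$ finite. So either $Z\perp Y_1$ or $Y_1\le Z$, and in both cases $h_1$ preserves $Z$.

Since $Z\not\le Y_1$, there is a standard curve $\delta$ that cuts $Z$ but not $Y_1$. It is fixed by $h_1$, so $d_Z(\delta,g'\mu)=d_Z(\delta,g\mu)$ is infinite. By induction there is $i\ge2$ with $Z\le Y_i$, and $Z\perp Y_l$ for $2\le l<i$. If $Y_1\le Z$, this contradicts (R2). Hence $Z\perp Y_1$, which proves (2).
\end{proof}

\subsection{Folding}
Let $h\in\sMod(Y)$ be such that $d_Y(\mu,h\mu)$ is infinite, and put
\[ B=\{x\in\sC\mid x\text{ cuts }Y\text{ and }d_Y(x,h\mu)\text{ is finite}\}. \]
The associated {\em fold} is the map $r:\sC\to\sC$ equal to $h^{-1}$ on $B$ and to the identity elsewhere. It does not depend on $\mu$. By (P1), we have:
\begin{enumerate}
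\item[(F1)] A vertex outside $B$ that is adjacent to a vertex of $B$ does not cut $Y$.
\item[(F2)] A vertex of $B$ has nonzero intersection number with every standard curve that cuts $Y$.
\end{enumerate}
By (F1), folds are edge-preserving. By (F2), they fix all standard curves.

\begin{lemma}\label{L:fold}
Every $x\in\sC$ is taken to a standard curve by a finite composition of folds.
\end{lemma}

\begin{proof}
There are finitely many orbits of curves, so $x=gv$ with $g\in\sMod(S)$ and $v$ standard. Choose $\mu$ with $v$ as a base curve, and a reduced word $g=h_1\cdots h_kf$. If $k=0$, then $x$ is standard. Otherwise, let $r$ be the fold associated to $Y_1$ and $h_1$. If $x$ cuts $Y_1$, then $x\in B$ by (P1) and Lemma \ref{L:first}(1). If not, then $h_1$ fixes $x$. In both cases $r(x)=h_2\cdots h_kfv$, and we conclude by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:compact}]
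Suppose the theorem fails. Then there are finite subgraphs $X_1\subset X_2\subset\cdots$ containing $F$ and exhausting $G$, and edge-preserving maps $\phi_m:X_m\to\C(S)$, such that no $\phi_m|_F$ extends to $G$. These maps define an edge-preserving map $\psi_0:G\to\sC$.

By Lemma \ref{L:fold} there are folds $r_1,\ldots,r_k$ such that, setting $\psi_j=r_j\circ\psi_{j-1}$, the set $\psi_k(F)$ is standard. Let $Y_j,h_j,B_j$ be the data of $r_j$, and let $G_j=\psi_{j-1}^{-1}(B_j)$.

We now undo the folds, using standard elements in place of the $h_j$. Given arbitrary $t_j\in\Mod(Y_j)$, define $\theta_k=\psi_k$ and
\[ \theta_{j-1}(v)=\begin{cases}t_j\,\theta_j(v)&\text{if }v\in G_j,\\ \theta_j(v)&\text{otherwise.}\end{cases} \]

We claim that every $\theta_j$ is edge-preserving. By downward induction, it is enough to consider an edge $vw$ with $v\in G_j$ and $w\notin G_j$, and to show that $\theta_j(w)$ does not cut $Y_j$, for then $t_j$ fixes it. By (F1), the curve $\psi_j(w)=\psi_{j-1}(w)$ does not cut $Y_j$. Suppose that $l>j$, that $\psi_{l-1}(w)$ does not cut $Y_j$, and that $w\in G_l$. Then $\psi_{l-1}(w)$ is disjoint from $\partial Y_j$, so by (F2) the boundary $\partial Y_j$ does not cut $Y_l$. Thus $Y_l\le Y_j$ or $Y_l\perp Y_j$. In either case $\sMod(Y_l)$ preserves $Y_j$, and so $\psi_l(w)$ does not cut $Y_j$.

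By induction on $l$, the curve $\psi_k(w)$ does not cut $Y_j$, and $t_l$ preserves $Y_j$ for every $l>j$ with $w\in G_l$. Since $\theta_j(w)$ is obtained from $\psi_k(w)$ by applying precisely these $t_l$, the claim follows.

Represent $h_j$ by a sequence $(h_{j,m})_m$ in $\Mod(Y_j)$. For $v\in F$ we have
\[ \psi_0(v)=\Big(\prod_{j\,:\,v\in G_j}h_j\Big)\psi_k(v), \]
where the factors are in increasing order of $j$. As $F$ is finite and $\psi_k(F)$ is standard, there is an $m$ such that these equations all hold with $\phi_m$ in place of $\psi_0$ and $h_{j,m}$ in place of $h_j$. Taking $t_j=h_{j,m}$, we obtain an edge-preserving map $\theta_0:G\to\sC$ with $\theta_0|_F=\phi_m|_F$.

Finally, enumerate the vertices of $G$. Compose $\theta_0$ with folds that make the image of the first vertex standard, then with folds that do the same for the second, and so on. Folds fix standard curves, so the image of each vertex is eventually constant. The limit is an edge-preserving map $G\to\C(S)$ extending $\phi_m|_F$, a contradiction.
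\end{proof}

We finish by showing that, once the complexity is allowed to increase, there may be no exhaustion by finite sets from which all maps extend.

\begin{proposition}\label{P:shift}
Let $X\subset\C(S_{0,5})$ be a finite set containing $\YY(\Pi)$. Some edge-preserving map $X\to\C(S_{6,0})$ has no edge-preserving extension to $\C(S_{0,5})$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:five}(3), $X$ is not closed. So there are distinct $\alpha,\beta\in X$ adjacent to a curve $\gamma\notin X$. By (L3), they are not adjacent to each other, nor to a common curve of $X$. Sending a curve to the pair of punctures it surrounds maps $\C(S_{0,5})$ to the Petersen graph, so $X$ has a proper $3$-coloring.

In $S_{6,0}$, choose six disjoint curves with connected complement, and divide them into triples $Q_1$ and $Q_2$. Let $\alpha'$ be adjacent to every curve of $Q_1$ and intersect every curve of $Q_2$. Let $\beta'$ be a curve in $U=S_{6,0}-Q_2$ with $d_U(\alpha',\beta')>2M$. By (P1), no curve is adjacent to both $\alpha'$ and $\beta'$.

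Send $\alpha$ to $\alpha'$ and $\beta$ to $\beta'$. Using the coloring, send the curves of $X$ adjacent to $\alpha$ into $Q_1$, and the remaining ones into $Q_2$. This map is edge-preserving, and it cannot be extended to $\gamma$.
\end{proof}

\end{document}
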